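\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fr}{\mathsf F}
\newcommand{\eE}{\mathscr E}
\newcommand{\eF}{\mathscr F}
\newcommand{\eL}{\mathscr L}
\newcommand{\eO}{\mathscr O}
\newcommand{\eQ}{\mathscr Q}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pr}[2]{\langle #1,#2^{\vee}\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}

\title[Irreducible summands of Frobenius pushforwards]{Irreducible summands of Frobenius pushforwards of homogeneous bundles on $G/P$}
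\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/P$ be a partial flag variety in characteristic $p>0$. R\k{a}czka determined the rank one summands of the Frobenius pushforwards $\Fr^r_*\eL$ of line bundles on $X$. We extend his classification, for all $p$ and $r$, to the pushforward of any irreducible homogeneous vector bundle whose highest weight is $p^r$-restricted on the Levi factor. For every rank one summand we find the highest weight of its multiplicity space. This bounds the multiplicity from both sides, and is new already for $\Fr^r_*\eL$. The same method gives explicit inequalities that produce irreducible summands of higher rank.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Fix an algebraically closed field $K$ of characteristic $p>0$, a simply connected semi-simple group $G$ over $K$, and a reduced parabolic subgroup $P$. Write $\Fr$ for the absolute Frobenius of $X=G/P$, and put $q=p^r$ with $r\geq1$. R\k{a}czka \cite{Raczka} found all line bundles that are direct summands of $\Fr^r_*\eL$ for $\eL\in\operatorname{Pic}(X)$. He also computed the multiplicity of $\eO_X$ when the weight of $\eL$ is $q$-restricted. We go further in three directions. Theorem \ref{T:rankone} replaces $\eL$ by an irreducible homogeneous bundle. Theorem \ref{T:higher} allows the summand to have higher rank as well. Theorem \ref{T:mult} determines the highest weight of the multiplicity space of each of these summands. We do not obtain a closed formula for all multiplicities, but Theorem \ref{T:exact} gives some new exact values.

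\medskip
To state the results, choose a maximal torus and a Borel subgroup $T\subset B\subset P$. Let $R\supset R^+\supset S$ be the roots, the positive roots and the simple roots, with the roots of $B$ negative. Let $W$ be the Weyl group. Write $P=LU$, where $U$ is the unipotent radical and $L\supset T$ is the Levi factor. Let $I\subset S$, $R_I$ and $W_I$ be the simple roots, the roots and the Weyl group of $L$, and let $w_I\in W_I$ be the longest element. We assume that $P$ contains no simple factor of $G$, which does not restrict $X$. Let $\rho$ and $\rho_P$ be the half sums of $R^+$ and of $R^+\setminus R_I$.

An $I$-dominant weight $\mu\in X(T)$ gives a simple $P$-module $L_I(\mu)$, and hence an \emph{irreducible homogeneous bundle} $\eE(\mu)$ on $X$. For $\mu\in X(P)$ this is a line bundle, also denoted by $\eL(\mu)$. We call $\mu$ \emph{$I$-restricted} if $0\leq\pr{\mu}{\alpha}\leq q-1$ for all $\alpha\in I$. Every character of $P$ is $I$-restricted, and so is any given $I$-dominant weight once $r$ is large.

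\begin{thm}\label{T:rankone}
Let $\mu$ be $I$-restricted and let $\eta\in X(P)$. Then $\eL(\eta)$ is a direct summand of $\Fr^r_*\eE(\mu)$ if and only if, for all $\alpha\in S\setminus I$,
\begin{equation}\label{E:box}
\pr{\mu-q\eta}{\alpha}\geq0
\quad\text{and}\quad
\pr{w_I\mu-q\eta}{\alpha}\leq(q-1)\pr{2\rho_P}{\alpha}.
\end{equation}
\end{thm}

\begin{rmk}
For $\mu\in X(P)$ we have $w_I\mu=\mu$, and we recover \cite[Theorem 1.1]{Raczka}. An arbitrary $I$-dominant weight has the form $\mu+q\kappa$ with $\mu$ $I$-restricted and $\kappa$ $I$-dominant. Steinberg's tensor product theorem and the projection formula give
\[
\Fr^r_*\eE(\mu+q\kappa)\simeq\Fr^r_*\eE(\mu)\otimes\eE(\kappa).
\]
The hypothesis on $\mu$ therefore says that no such tensor factor can be pulled out. The theorem becomes false if $\pr{\mu}{\alpha}=q$ is allowed for some $\alpha\in I$ (Example \ref{X:sharp}).
\end{rmk}

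Next, let $\eta$ be any $I$-dominant weight. Throughout the paper we put
\[
\sigma=(q-1)\rho,\qquad \xi=\mu-q\eta-\sigma .
\]
The \emph{level} of a root is the sum of its coefficients at the simple roots outside $I$. Let $\Phi$ be the set of roots of level one, and let
\[
\Phi^{\pm}(\eta)=\bigl\{\beta\in\Phi:\ \beta\pm(\pr{\eta}{\alpha}+1)\alpha\notin R\text{ for all }\alpha\in I\bigr\}.
\]
Let $b=1$ if $R$ is simply laced, $b=3$ if $R$ has a component $G_2$, and $b=2$ otherwise. For $\mu$ $I$-restricted, we call $(\mu,\eta)$ \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A)] $\pr{\xi}{\beta}\geq-(q-1)$ for all $\beta\in\Phi^-(\eta)$, and $\pr{\xi}{\beta}\leq q-1$ for all $\beta\in\Phi^+(\eta)$.
\item[(B)] Either $\eta\in X(P)$, or else $p>b$ and the Weyl module of $L$ with highest weight $\eta$ is simple.
\end{enumerate}
For $\eta\in X(P)$, admissibility is equivalent to \eqref{E:box} (Section \ref{S:rankone}). For any fixed $\eta$, condition (B) holds for all large $p$.

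\begin{thm}\label{T:higher}
If $(\mu,\eta)$ is admissible, then $\eE(\eta)$ is a direct summand of $\Fr^r_*\eE(\mu)$.
\end{thm}

\begin{rmk}
Let $\eQ$ be the rank $k$ tautological quotient bundle on $\Gr(k,n)$, let $a_1\geq\dots\geq a_k$ be integers, and let $p\geq n-2$. The theorem says that the Schur bundle $\mathbb S_a\eQ$ is a summand of $\Fr^r_*\eO(d)$ whenever
\begin{equation}\label{E:grass}
qa_1+(q-1)\#\{i:a_i<a_1\}\ \leq\ d\ \leq\ qa_k+(q-1)\bigl(n-\#\{i:a_i>a_k\}\bigr).
\end{equation}
See Example \ref{X:grass}. In higher rank, admissibility is not a necessary condition (Remark \ref{R:converse}).
\end{rmk}

The multiplicity of $\eE(\eta)$ in $\Fr^r_*\eE(\mu)$ is the dimension of a natural $G$-module $M(\mu,\eta)$, defined in Section \ref{S:mult}. Let $\xi^-$ be the antidominant weight in the orbit $W\xi$. Let $X_r(T)$ be the set of weights with $0\leq\pr{\chi}{\alpha}\leq q-1$ for all $\alpha\in S$, and let $L(\chi)$ be the simple $G$-module of highest weight $\chi$. Finally, let $\mathsf p_q(\gamma)$ count the ways of writing $\gamma$ as a sum of positive roots, each used at most $q-1$ times.

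\begin{thm}\label{T:mult}
Let $(\mu,\eta)$ be admissible. For instance, let $\mu$ be $I$-restricted and let $\eL(\eta)$ be any rank one summand of $\Fr^r_*\eE(\mu)$. Then
\[
\lambda=\sigma+\xi^-
\]
lies in $X_r(T)$. It is a weight of $M(\mu,\eta)$ with multiplicity one, and every weight of $M(\mu,\eta)$ is $\leq\lambda$. Moreover,
\[
\dim L(\lambda)\ \leq\ \dim M(\mu,\eta)\ \leq\sum_{\chi\ \mathrm{dominant}}|W\chi|\,\mathsf p_q(\lambda-\chi).
\]
\end{thm}

The lower bound is attained by every summand of $\Fr_*\eO(d)$ on projective space (Example \ref{X:proj}). For the last result, write $H^0(\chi)$ for the space of sections of the line bundle $\eL^B(\chi)$ on $G/B$, and $\varpi_\alpha$ for the fundamental weight of $\alpha\in S$.

\begin{thm}\label{T:exact}\leavevmode
\begin{enumerate}
\item Let $\mu$ be dominant and $I$-restricted. The multiplicity of $\eO_X$ in $\Fr^r_*\eE(\mu)$ equals $\dim H^0(X,\eE(\mu))$ if and only if $\mu\in X_r(T)$.
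\item Let $p>b$ and $\alpha\in S\setminus I$. The multiplicity of $\eL(-\varpi_\alpha)$ in $\Fr^r_*\eO_X$ equals $\dim H^0(q\varpi_\alpha)-\dim H^0(\varpi_\alpha)$.
\end{enumerate}
\end{thm}

\begin{rmk}
The ``if'' part of (1) follows directly from \cite[Theorem 1.4]{Raczka}, and the ``only if'' part shows that the range of that theorem is optimal. Part (2) treats the weights $q\varpi_\alpha$, which lie just outside this range. Its proof also uses R\k{a}czka's theorem. The proofs of Theorems \ref{T:rankone}, \ref{T:higher} and \ref{T:mult} do not rely on his results.
\end{rmk}

\section{Motivation}

Complete decompositions of Frobenius pushforwards are known for few flag varieties. Langer \cite{Langer} and Achinger \cite{Achinger} treated line bundles and spinor bundles on quadrics. Raedschelders, \v Spenko and Van den Bergh \cite{RSV1,RSV2} treated $\Gr(2,n)$, and Lyle \cite{Lyle} has recently computed the remaining multiplicities for its Pl\"ucker ring when $p\geq\max\{n-2,3\}$. In these examples $\Fr_*\eL$ has irreducible homogeneous summands of higher rank, and $\Fr^2_*\eL$ is found by pushing those forward again. So homogeneous bundles are needed both as sources and as summands, even if one only cares about $\Fr^r_*\eO_X$. As far as we know, the results of \cite{Raczka} are the only earlier explicit ones of this kind that hold for all $G/P$, all $p$ and all $r$.

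\medskip
The fibre of $\Fr^r_*\eE(\mu)$ is a module induced to a Frobenius thickening of $P$. This point of view is used by Kaneda--Ye \cite{KY} and Kaneda \cite{Kaneda}. For $r=1$ and large $p$, Abe--Kaneda \cite{AK} locate distinguished composition factors of this module. A composition factor yields only a subquotient of the pushforward, and our task is to show that it splits off.

To do so we tensor with a simple $G$-module, chosen so that the factor in question contributes a Steinberg module. We then pass to the Steinberg component. This last operation goes back to Andersen \cite{Andersen} and Haboush \cite{Haboush}. It is studied in \cite{Andersen2}, and its relation to Frobenius contraction, due to Donkin, is explained in \cite{GK}. In our situation the weights of the Steinberg component lie in a ball, with $\eta$ on its boundary. Condition (A) puts the weights that could obstruct the splitting outside this ball.

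\section{Preliminaries on flag varieties}

Our reference for representation theory is \cite{Jantzen}. We use freely that vector bundles on $X$ satisfy the Krull--Schmidt theorem \cite{Atiyah}.

Let $\pi\colon G/B\to X$ be the projection and let $\mu$ be $I$-dominant. The inclusion $L_I(\mu)\subset\ind_B^P\mu$ gives $\eE(\mu)\subset\pi_*\eL^B(\mu)$, so $H^0(X,\eE(\mu))\subset H^0(\mu)$. If $\mu$ is dominant, then $L_I(\mu)$ is a $P$-quotient of $L(\mu)$, so $H^0(X,\eE(\mu))$ contains $L(\mu)$. Together with \cite[II.2.6]{Jantzen} this gives
\begin{equation}\label{E:sections}
H^0(X,\eE(\mu))\neq0\iff\mu\text{ is dominant}.
\end{equation}
We have $\eE(\mu)^\vee=\eE(-w_I\mu)$ and $\omega_X=\eL(-2\rho_P)$. Duality for the finite morphism $\Fr^r$ therefore reads
\begin{equation}\label{E:dual}
(\Fr^r_*\eE(\mu))^\vee\simeq\Fr^r_*\eE\bigl(2(q-1)\rho_P-w_I\mu\bigr).
\end{equation}

\begin{lem}\label{L:simple}
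We have $\End(\eE(\eta))=K$. In particular, $\eE(\eta)$ is indecomposable.
\end{lem}

\begin{proof}
The composition factors of $L_I(\eta)\otimes L_I(\eta)^*$ have highest weights in $\ZZ I$. Since $I$ contains no component of the Dynkin diagram, the only dominant weight in $\ZZ I$ is $0$. By \eqref{E:sections}, all $G$-composition factors of $\End(\eE(\eta))$ are trivial. As $G$ is semi-simple, it acts trivially. Hence $\End(\eE(\eta))=\End_P(L_I(\eta))=K$.
\end{proof}

We need two facts about roots. In the complex Lie algebra with root system $R$, the simple root vectors generate the positive part. By the Jacobi identity this implies:
\begin{enumerate}
\item[(R1)] every root in $\Phi\setminus S$ is the sum of a root in $\Phi$ and a root in $I$;
\item[(R2)] every root of level at least two is a sum of two roots of positive level.
\end{enumerate}
Since $w_I$ preserves $\Phi$ and $-w_I$ permutes $I$, we also have
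\begin{equation}\label{E:Phi}
\Phi^+(\eta)=w_I\,\Phi^-(-w_I\eta).
\end{equation}

For $\gamma\in R$, let $U_\gamma$ be the root subgroup, and let $X_\gamma^{(n)}$ be the divided powers of the Chevalley basis vector $X_\gamma$. The group $U_\gamma$ fixes a vector if and only if all $X^{(n)}_\gamma$ with $n\geq1$ kill it. In particular, it fixes a vector of weight $\eta$ in any module having no weight $\eta+n\gamma$ with $n\geq1$.

Finally, let $H\subset U$ be a reduced closed subgroup normalized by $T$. By \cite[Proposition 14.4]{Borel}:
\begin{enumerate}
\item[(R3)] $H$ is the product, in any order, of the $U_\gamma$ with $X_\gamma\in\operatorname{Lie}H$.
\end{enumerate}

\section{Frobenius kernels}\label{S:kernels}

In this section $\mu$ is $I$-restricted and $\eta$ is $I$-dominant. We reduce our problem to one about a single $P$-module $C$.

Choose a split $\mathbb F_p$-form of $(G,B,T)$. Let $\varphi$ denote the $r$-th power of the resulting $K$-linear Frobenius endomorphism, both of $G$ and of $X$. The maps $\varphi$ and $\Fr^r$ differ by an automorphism of the scheme $X$ induced by an automorphism of $K$. The bundle $\eE(\mu)$ is defined over $\mathbb F_p$, so
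\[
\Fr^r_*\eE(\mu)\simeq\eF:=\varphi_*\eE(\mu).
\]

Let $G_r=\ker\varphi$, and define $B_r$, $P_r$, $L_r$ likewise. For a $P$-module $V$, let $V^{[r]}$ be its pullback along $\varphi\colon G_rP\to P$. Write $X'$ for $X$ with $G$ acting through $\varphi$. Then $X'=G/G_rP$, and $\varphi\colon X\to X'$ is the projection. Taking the fibre at the base point identifies $G$-equivariant bundles on $X'$ with finite-dimensional $G_rP$-modules. The bundle $\eE(\eta)$, viewed on $X'$, corresponds to $L_I(\eta)^{[r]}$. By \cite[I.5.19]{Jantzen}, the bundle $\eF$ corresponds to
\[
Z=\ind_P^{G_rP}L_I(\mu).
\]
As a $G_rT$-module, $Z=\ind_{P_rT}^{G_rT}L_I(\mu)$, and
\begin{equation}\label{E:char}
\ch Z=\ch L_I(\mu)\prod_{\beta\in R^+\setminus R_I}\bigl(1+e^{-\beta}+\dots+e^{-(q-1)\beta}\bigr).
\end{equation}

Put $\widehat Z(\chi)=\ind_{B_rT}^{G_rT}\chi$ and $\St=L(\sigma)$. We use the following facts from \cite[II.3.18, II.9.2, II.9.6, II.10.2]{Jantzen}. The Steinberg module $\St$ is simple, projective and injective over $G_r$. Simple $G_rT$-modules are determined by their highest weights. Furthermore,
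\begin{equation}\label{E:baby}
\ch\widehat Z(\chi)=e^{\chi-\sigma}\ch\St=\sum_\gamma\mathsf p_q(\gamma)e^{\chi-\gamma}.
\end{equation}
Since $\mu$ is $I$-restricted, $L_I(\mu)$ is simple over $L_r$ \cite[II.3.15]{Jantzen}. The natural nonzero map $L_I(\mu)\to\ind_{B_rT}^{P_rT}\mu$ is therefore injective, and it induces an inclusion
\begin{equation}\label{E:embed}
Z\subset\widehat Z(\mu).
\end{equation}
The hypotheses on $\mu$ and $\eta$ also give
\begin{equation}\label{E:anti}
\pr{\xi}{\alpha}\leq0\qquad(\alpha\in I).
\end{equation}

Choose $w\in W$ such that $w^{-1}(\xi-\varepsilon\rho)$ is antidominant for all small $\varepsilon>0$. Then $w^{-1}\xi=\xi^-$, and $I\subset wR^+$ by \eqref{E:anti}. Write $\chi\preceq\chi'$ if $\chi'-\chi\in\NN\,wR^+$. We say that a $T$-module has \emph{top weight} $\chi$ if $\chi$ occurs in it exactly once and all its weights are $\preceq\chi$.

The modules $L_I(\mu)$ and $\St$ have top weights $\mu$ and $w\sigma$. The factor indexed by $\beta$ in \eqref{E:char} has top weight $0$ if $\beta\in wR^+$, and $-(q-1)\beta$ otherwise. The roots in $R^+\setminus wR^+$ lie outside $R_I$, and their sum is $\rho-w\rho$. Hence
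\begin{equation}\label{E:top}
Z\text{ has top weight }\mu-\sigma+w\sigma=\xi+w\sigma+q\eta.
\end{equation}

Now let
\[
N=L(-\xi^-).
\]
It has top weight $-\xi$. With respect to a fixed $W$-invariant Euclidean norm, all its weights have length at most $|\xi|$. Define the $P$-module $C$ by
\[
C^{[r]}=\Hom_{G_r}(\St,N\otimes Z).
\]

\begin{lem}\label{L:steinberg}
The $G_rP$-module $\St\otimes C^{[r]}$ is a direct summand of $N\otimes Z$, with a complement that has no $G_r$-composition factor $\St$. If $L_I(\eta)$ is a direct summand of $C$, then $\St\otimes\eE(\eta)$ is a $G$-equivariant direct summand of $N\otimes\eF$, and $\eE(\eta)$ is a direct summand of $\eF$.
\end{lem}

\begin{proof}
Put $Y=N\otimes Z$. Over $G_r$ we have $Y=\St^{\oplus m}\oplus Y'$, where $\St$ is not a composition factor of $Y'$. So the composite of the natural $G_rP$-maps
\[
\St\otimes\Hom_{G_r}(\St,Y)\longrightarrow Y\longrightarrow\St\otimes\Hom_{G_r}(Y,\St)^*
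\]
is bijective. This proves the first assertion. The equivariant splitting follows by passing to bundles on $X'$. After forgetting the action, $N\otimes\eF$ is a sum of copies of $\eF$. The last assertion thus follows from Lemma \ref{L:simple} and Krull--Schmidt.
\end{proof}

\begin{lem}\label{L:weights}\leavevmode
\begin{enumerate}
\item The weight $\eta$ occurs exactly once in $C$.
\item If $\beta\in R$ satisfies $\pr{\xi}{\beta}\leq q-1$, then $C$ has no weight $\eta+n\beta$ with $n\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{L:steinberg}, $\dim C_\zeta$ is the number of $G_rT$-composition factors of $N\otimes Z$ isomorphic to $\St\otimes q\zeta$.

(1) By \eqref{E:top}, $N\otimes Z$ has top weight $w\sigma+q\eta$. Exactly one composition factor contains this weight. Conjugating by $w$, we see that a simple $G_rT$-module is determined by its top weight. So this factor is $\St\otimes q\eta$.

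(2) Let $\zeta$ be a weight of $C$. By \eqref{E:embed}, $\St\otimes q\zeta$ is a composition factor of $N\otimes\widehat Z(\mu)$. By the tensor identity, this module is filtered by the $\widehat Z(\mu+\gamma)$, where $\gamma$ runs over the weights of $N$. Each of these has the dimension of $\St$. Hence $\St\otimes q\zeta\simeq\widehat Z(\mu+\gamma)$ for some $\gamma$, and comparison of highest weights gives
\[
\gamma=-\xi+q(\zeta-\eta).
\]
If $\zeta=\eta+n\beta$ with $n\geq1$, then
\[
|\gamma|^2-|\xi|^2=qn\,|\beta|^2\bigl(qn-\pr{\xi}{\beta}\bigr)>0.
\]
This is impossible for a weight of $N$.
\end{proof}

\section{Rank one summands of $\Fr^r_*\eE(\mu)$}\label{S:rankone}

Let $\mu$ be $I$-restricted and $\eta\in X(P)$. We have $w_I\eta=\eta$ and $\rho+w_I\rho=2\rho_P$. So \eqref{E:box} is equivalent to
\begin{equation}\label{E:box2}
\pr{\xi}{\alpha}\geq-(q-1)\quad\text{and}\quad\pr{\xi}{(w_I\alpha)}\leq q-1\qquad(\alpha\in S\setminus I).
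\end{equation}
By (R1) and \eqref{E:Phi}, $\Phi^-(\eta)=S\setminus I$ and $\Phi^+(\eta)=w_I(S\setminus I)$. Thus \eqref{E:box} holds exactly when $(\mu,\eta)$ is admissible.

\begin{lem}\label{L:splitone}
If $\eta\in X(P)$ and \eqref{E:box2} holds, then $L_I(\eta)$ is a direct summand of $C$.
\end{lem}

\begin{proof}
Let $n\geq1$. We use Lemma \ref{L:weights}(2) and the $W_I$-invariance of the weights of $C$. For $\alpha\in I$, inequality \eqref{E:anti} excludes the weight $\eta+n\alpha$, and hence also $\eta-n\alpha$. For $\alpha\in S\setminus I$, the inequalities \eqref{E:box2} exclude $\eta-n\alpha$ and $\eta+nw_I\alpha$, and hence also $\eta+n\alpha$.

So $C$ has no weight $\eta\pm n\alpha$ with $\alpha\in S$. The group $P$ is generated by $T$, the $U_{-\alpha}$ with $\alpha\in S$, and the $U_\alpha$ with $\alpha\in I$. Each of these preserves both the line $C_\eta$ and the sum of the other weight spaces.
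\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rankone}]
Sufficiency follows from Lemmas \ref{L:splitone} and \ref{L:steinberg}. For necessity we argue as in \cite{Raczka}. If $\eL(\eta)$ is a summand of $\Fr^r_*\eE(\mu)$, then $\eO_X$ is a summand of $\Fr^r_*\eE(\mu-q\eta)$. This bundle and its dual then have nonzero sections. By \eqref{E:sections} and \eqref{E:dual}, the weights $\mu-q\eta$ and $2(q-1)\rho_P-w_I\mu+q\eta$ are dominant. This gives \eqref{E:box}.
\end{proof}

\begin{ex}\label{X:sharp}
Let $G=\mathrm{SL}_n$ and $X=\Gr(k,n)$. Write weights as $n$-tuples in the usual basis $\varepsilon_i$, so that $\eQ=\eE(\varepsilon_1)$ and $\eO(1)=\det\eQ$. For $I$-restricted $\mu$, the bundle $\eO(t)$ is a summand of $\Fr^r_*\eE(\mu)$ if and only if
\[
\mu_1-\mu_n-n(q-1)\ \leq\ qt\ \leq\ \mu_k-\mu_{k+1}.
\]
Now take $\Gr(2,3)=\PP^2$ and $\mu=(q,0,0)$, which is not $I$-restricted. The inequalities hold for $t=0$. However, $\Fr^r_*\eE(\mu)=\eQ\otimes\Fr^r_*\eO$ is a sum of twists of $\eQ$, so it has no summand of rank one.
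\end{ex}

\section{Summands of higher rank}

For general $\eta$, the vector of weight $\eta$ in $C$ generates a larger submodule. We must show that $U$ acts trivially on it.

\begin{lem}\label{L:fixed}
Let $p>b$. Let $D$ be a finite-dimensional $P$-module and let $v\in D$ be a nonzero vector of $I$-dominant weight $\eta$. Suppose that, for all $n\geq1$, the module $D$ has no weight $\eta+n\alpha$ with $\alpha\in I$ and no weight $\eta-n\beta$ with $\beta\in\Phi^-(\eta)$. Then $U$ acts trivially on the $P$-submodule generated by $v$, and this submodule is a quotient of the Weyl module of $L$ with highest weight $\eta$.
\end{lem}

\begin{proof}
The first assumption makes $v$ a highest weight vector for $L$. By the normality of $U$ and the universal property of Weyl modules \cite[II.2.13]{Jantzen}, it suffices to show that $U$ fixes $v$.

\smallskip
\emph{Step 1: $U_{-\beta}$ fixes $v$ for every $\beta\in\Phi$.} We use induction on the height of $\beta$. For $\beta\in\Phi^-(\eta)$ the claim follows from the second assumption. Otherwise there is $\alpha\in I$ with $\beta-(a+1)\alpha\in R$, where $a=\pr{\eta}{\alpha}$. Let $\beta_0=\beta-m\alpha$ be the lowest root of the $\alpha$-string through $\beta$. Then $a<m\leq3$. By induction,
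\begin{equation}\label{E:induction}
U_{-\beta_0-i\alpha}\text{ fixes }v\qquad(0\leq i\leq a).
\end{equation}
Let $V_\alpha$ be the span of the vectors $X^{(i)}_{-\alpha}v$ with $0\leq i\leq a$. It is stable under $T$ and $U_{-\alpha}$, because $X^{(i)}_{-\alpha}v=0$ for $i>a$.

We claim that $U_{-\beta_0}$ fixes $V_\alpha$ pointwise. For $a=0$ this is \eqref{E:induction}. If $a\geq1$, then $m\geq2$, so $\{\alpha,\beta_0\}$ is a base of a subsystem of type $B_2$ or $G_2$, with $\alpha$ short. Its positive roots are $\alpha$, the roots $\beta_0+j\alpha$, and, for $G_2$, the root $2\beta_0+3\alpha$. Let $n\geq1$ and $i\leq a$. By the PBW theorem for divided powers in this subsystem, $X^{(n)}_{-\beta_0}X^{(i)}_{-\alpha}$ is a linear combination of monomials
\[
X^{(l)}_{-\alpha}\prod_{\gamma\neq\alpha}X^{(n_\gamma)}_{-\gamma},
\qquad l\alpha+\sum n_\gamma\gamma=n\beta_0+i\alpha .
\]
In each monomial some $n_\gamma$ is positive. Since $i\leq a\leq2$, every $\gamma$ with $n_\gamma>0$ has the form $\beta_0+j\alpha$ with $j\leq a$. So each monomial kills $v$ by \eqref{E:induction}, which proves the claim.

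Let $H\subset U$ be the reduced subgroup fixing $V_\alpha$ pointwise. It contains $U_{-\beta_0}$ and is normalized by $T$ and $U_{-\alpha}$. Hence $\operatorname{Lie}H$ contains $X^{(m)}_{-\alpha}\cdot X_{-\beta_0}$. This vector equals $\pm X_{-\beta}$, because $\beta_0$ is the end of its string. By (R3), $U_{-\beta}\subset H$.

\smallskip
\emph{Step 2: $U$ fixes $v$.} We show by induction on the level that $U_{-\beta}$ fixes $v$ for all $\beta\in R^+\setminus R_I$. Level one is Step 1. In higher level, write $\beta=\beta'+\beta''$ as in (R2). In Chevalley's commutator formula for $U_{-\beta'}$ and $U_{-\beta''}$, the coefficient belonging to $U_{-\beta}$ is a nonzero integer of absolute value at most $b$. It is nonzero in $K$, since $p>b$. So the stabilizer of $v$ in $U$ contains an element with a nontrivial $U_{-\beta}$-component. By (R3), it contains $U_{-\beta}$.
\end{proof}

\begin{lem}\label{L:split}
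If $(\mu,\eta)$ is admissible, then $L_I(\eta)$ is a direct summand of $C$.
\end{lem}

\begin{proof}
By Lemma \ref{L:splitone}, we may assume that $p>b$ and that the Weyl module with highest weight $\eta$ is simple. The same then holds for $\eta^*=-w_I\eta$.

By \eqref{E:anti}, condition (A) and Lemma \ref{L:weights}, the module $C$ has none of the weights
\[
\eta+n\alpha\ \ (\alpha\in I),\qquad
\eta-n\beta\ \ (\beta\in\Phi^-(\eta)),\qquad
\eta+n\beta\ \ (\beta\in\Phi^+(\eta))
\]
with $n\geq1$. The absence of the first two families lets us apply Lemma \ref{L:fixed} to $C$. We obtain an injection $L_I(\eta)\to C$.

A weight $\zeta$ occurs in $C^*$ if and only if $-w_I\zeta$ occurs in $C$. By \eqref{E:Phi}, the absence of the first and third families lets us apply Lemma \ref{L:fixed} to $C^*$ and $\eta^*$. Dualizing, we obtain a surjection $C\to L_I(\eta)$.

Both maps are bijective on $\eta$-weight spaces, as $\dim C_\eta=1$. Their composite is therefore an automorphism of $L_I(\eta)$.
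\end{proof}

\begin{proof}[Proof of Theorem \ref{T:higher}]
Combine Lemmas \ref{L:split} and \ref{L:steinberg}.
\end{proof}

\begin{ex}\label{X:grass}
On $\Gr(k,n)$ take $\eE(\mu)=\eO(d)$ and $\eta=(a_1,\dots,a_k,0,\dots,0)$. For $\beta=\varepsilon_i-\varepsilon_j$ with $i\leq k<j$ we have $\pr{\xi}{\beta}=d-qa_i-(q-1)(j-i)$. Moreover,
\begin{align*}
\Phi^-(\eta)&=\{\varepsilon_i-\varepsilon_{k+1}:\ i=k,\text{ or }i<k\text{ and }a_i>a_{i+1}\},\\
\Phi^+(\eta)&=\{\varepsilon_i-\varepsilon_n:\ i=1,\text{ or }1<i\leq k\text{ and }a_{i-1}>a_i\}.
\end{align*}
The strongest conditions in (A) come from the least $i$ in the first set and the greatest $i$ in the second. They are the two inequalities \eqref{E:grass}.

If $a$ is not constant, the two cardinalities in \eqref{E:grass} add up to at least $k$. Then \eqref{E:grass} forces $a_1-a_k\leq n-k-1$. The Weyl module is simple when $a_1-a_k+k-1\leq p$ \cite[II.5.6]{Jantzen}. So for $p\geq n-2$ condition (B) is automatic, and $\eE(\eta)=\mathbb S_a\eQ$.

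For $k=2$ and $r=1$, this gives all the twists of $\operatorname{Sym}^j\eQ$ that occur in $\Fr_*\eO$ according to \cite[Section 1.2.2]{RSV1}.
\end{ex}

\begin{ex}
Let $X=E_6/P_1$ be the Cayley plane, in Bourbaki's numbering, and let $p\geq11$. Take $\mu=0$ and $\eta=j\varpi_6+t\varpi_1$ with $j\geq1$. The set $\Phi^-(\eta)$ consists of two roots, of heights $1$ and $5$. The set $\Phi^+(\eta)$ consists of two roots, of heights $7$ and $11$. In each pair the coefficients of $\alpha_6$ are $0$ and $1$. So (A) becomes
\[
qj+4(q-1)\leq-qt\leq8(q-1).
\]
Condition (B) holds when $j+7\leq p$. Hence, for every $r$, the bundle $\Fr^r_*\eO_X$ has the six summands $\eE(j\varpi_6)(t)$ with $1\leq j\leq3$ and $-7\leq t\leq-4-j$. Their ranks are $10$, $54$ and $210$.
\end{ex}

\begin{rmk}\label{R:converse}
The converse of Theorem \ref{T:higher} fails, even for $\mu=0$, $r=1$ and large $p$. Let $\mathscr R$ be the rank three tautological subbundle on $\Gr(2,5)$. By \cite[Section 1.2.2]{RSV1}, the bundle $(\wedge^2\mathscr R)(-1)$ is a summand of $\Fr_*\eO$. Here $\eta=(-1,-1,1,1,0)$, and the root $\beta=\varepsilon_2-\varepsilon_5$ lies in $\Phi^-(\eta)$. We have $\pr{\xi}{\beta}=3-2p$, so (A) fails for $p\geq3$. We do not know a general criterion in higher rank.
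\end{rmk}

\section{The multiplicity of $\eE(\eta)$}\label{S:mult}

We retain the notation of Section \ref{S:kernels}. For a $G$-equivariant bundle $\mathscr G$ on $X'$, composition gives a $G$-invariant pairing
\[
\Hom(\eE(\eta),\mathscr G)\times\Hom(\mathscr G,\eE(\eta))\longrightarrow\End(\eE(\eta))=K.
\]
Here $\Hom$ means all $\eO$-linear maps. Let $M(\mathscr G)$ be the quotient of $\Hom(\eE(\eta),\mathscr G)$ by the radical of this pairing. It is a $G$-module. The pairing has rank at least $m$ exactly when $\eE(\eta)^{\oplus m}$ splits off $\mathscr G$. So $\dim M(\mathscr G)$ is the multiplicity of $\eE(\eta)$ in $\mathscr G$.

The construction is additive, and $M(V\otimes\mathscr G)=V\otimes M(\mathscr G)$ for every finite-dimensional $G$-module $V$. We put $M(\mu,\eta)=M(\eF)$.

\begin{proof}[Proof of Theorem \ref{T:mult}]
Write $M=M(\mu,\eta)$. On fibres at the base point there are natural $T$-maps
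\[
\Hom(\eE(\eta),\eF)\otimes L_I(\eta)^{[r]}\longrightarrow Z\longrightarrow\Hom(\eF,\eE(\eta))^*\otimes L_I(\eta)^{[r]}.
\]
Their composite is the map given by the pairing, tensored with the identity. Hence $M\otimes L_I(\eta)^{[r]}$ is a subquotient of $Z$, and
\begin{equation}\label{E:compare}
\dim M_\chi\leq\dim Z_{\chi+q\eta}\qquad(\chi\in X(T)).
\end{equation}
By \eqref{E:top}, all weights of $M$ are $\preceq\xi+w\sigma=w\lambda$, and $\dim M_{w\lambda}\leq1$.

By Lemmas \ref{L:split} and \ref{L:steinberg}, $\St\otimes\eE(\eta)$ is an equivariant summand of $N\otimes\eF$. So $\St$ is a summand of $N\otimes M$. In particular, $w\sigma=\gamma+\chi$ for some weights $\gamma$ of $N$ and $\chi$ of $M$. We have $\gamma\preceq-\xi$ and $\chi\preceq\xi+w\sigma$, so both are equalities. Thus $M$ has top weight $w\lambda$.

The character of $M$ is $W$-invariant. Hence $\lambda$ occurs once in $M$, and all weights of $M$ are $\leq\lambda$. It follows that $\lambda$ is dominant and that $L(\lambda)$ is a composition factor of $M$. Since $\xi^-$ is antidominant, $\lambda\in X_r(T)$.

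Finally, \eqref{E:compare}, \eqref{E:embed} and \eqref{E:baby} give
\[
\dim M_\chi=\dim M_{w\chi}\leq\dim\St_{w\chi-\xi}=\dim\St_{\chi-\xi^-}=\mathsf p_q(\lambda-\chi).
\]
Summing over the $W$-orbits of dominant weights gives the upper bound.
\end{proof}

For Theorem \ref{T:exact} we use the case $P=B$ of \cite[Theorem 1.4]{Raczka}, in the following form.
\begin{enumerate}
\item[($*$)] If $\chi\in X_r(T)$ and $0\neq s\in H^0(\chi)$, then some map $\Fr^r_*\eL^B(\chi)\to\eO_{G/B}$ is nonzero on $s$.
\end{enumerate}
For $I$-dominant $\chi$, any map $\Fr^r_*\eL^B(\chi)\to\eO_{G/B}$ can be pushed forward along $\pi$ and restricted to $\Fr^r_*\eE(\chi)$. The resulting map to $\eO_X$ takes the same values on $H^0(X,\eE(\chi))$.

\begin{proof}[Proof of Theorem \ref{T:exact}]
(1) If $\mu\in X_r(T)$, then ($*$) and the preceding observation show that the radical in $H^0(X,\eE(\mu))$ is zero.

Conversely, suppose that $M(\mu,0)=H^0(X,\eE(\mu))$. This module contains $L(\mu)$. So $\eO_X$ is a summand, and Theorem \ref{T:mult} gives $\mu\leq\lambda$. On the other hand, $\lambda-\mu=\xi^--\xi\leq0$. Hence $\mu=\lambda\in X_r(T)$.

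\smallskip
(2) Write $\varpi=\varpi_\alpha$. We must compute the multiplicity of $\eO_X$ in
\[
\eL(\varpi)\otimes\Fr^r_*\eO_X=\Fr^r_*\eL(q\varpi).
\]
It suffices to show that the radical in $H^0(q\varpi)$ consists of the $q$-th powers of the elements of $H^0(\varpi)$. These powers are the sections of the subsheaf $\eL(\varpi)$. They lie in the radical because $\Hom(\eL(\varpi),\eO_X)=0$.

Let $s\in H^0(q\varpi)$ not be a $q$-th power. By induction on $r$, we construct a map $\Fr^r_*\eL^B(q\varpi)\to\eO_{G/B}$ that is nonzero on $s$.

Suppose first that $s=s_1^p$. Then $r\geq2$, and $s_1$ is not a $p^{r-1}$-th power. The variety $G/B$ is Frobenius split, for instance by ($*$) with $\chi=0$ and $r=1$. A splitting gives a map $\Fr_*\eL^B(q\varpi)\to\eL^B(p^{r-1}\varpi)$ sending $s$ to $s_1$. Apply $\Fr^{r-1}_*$ and use the induction hypothesis.

Suppose now that $s$ is not a $p$-th power. View local sections of $\eL^B(q\varpi)$ as functions on $G$ that are semi-invariant under right translation by $B$. Let $\operatorname{Lie}G$ act by left-invariant vector fields. The character $q\varpi$ has zero differential, so $\operatorname{Lie}B$ kills these functions. The group $B$ acts on $X_\alpha$ modulo $\operatorname{Lie}B$ by the character $\alpha$. Therefore the derivation $X_\alpha$ defines an $\eO_{G/B}$-linear map
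\[
\Fr^r_*\eL^B(q\varpi)\longrightarrow\Fr^r_*\eL^B(q\varpi-\alpha).
\]

The function $s$ is semi-invariant under the maximal parabolic subgroup $Q\supset B$ attached to $S\setminus\{\alpha\}$ \cite[II.4.6]{Jantzen}. So $\operatorname{Lie}Q$ kills $s$. Since $p>b$, the Lie algebra of $G$ is generated by $\operatorname{Lie}Q$ and $X_\alpha$. If $X_\alpha s$ were zero, then $ds=0$ and $s$ would be a $p$-th power. Hence $X_\alpha s\neq0$.

Finally, $q\varpi-\alpha\in X_r(T)$, because $b\leq q-1$. Applying ($*$) to $X_\alpha s$ gives the required map.
\end{proof}

\begin{ex}\label{X:proj}
Consider the summand $\eO$ of $\Fr^r_*\eO(d)$ on $\Gr(k,n)$, where $0\leq d\leq n(q-1)$. To find $\lambda$, arrange the numbers
\[
d+i(q-1)\quad(0\leq i<k),\qquad i(q-1)\quad(k\leq i<n)
\]
in increasing order, and subtract $(0,q-1,\dots,(n-1)(q-1))$.

For $k=1$ and $d=u(q-1)+v$ with $0\leq v<q-1$, the result is the partition with $u$ parts equal to $q-1$, followed by $v$. On $\PP^{n-1}$ the multiplicity is the dimension of the degree $d$ part of $K[x_1,\dots,x_n]/(x_1^q,\dots,x_n^q)$. For $r=1$ this truncated symmetric power is known to be the simple module $L(\lambda)$ \cite{Doty}. So the lower bound of Theorem \ref{T:mult} is attained for every $d$ in this range.
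\end{ex}

\end{document}
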